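\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bt}{\mathbf{t}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\title{Sharp Exponents for Vanishing Resultants from Rich Flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how often an overdetermined system of polynomial equations can have a solution when its coefficients are taken from an arbitrary finite set $A\subset\C$.

For example, fix $k\ge 2$ and $d\ge2$, and choose $k+1$ forms of degree $d$ in $k+1$ variables, with coefficients drawn independently and uniformly from $A$. We prove that
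\[
\Pr\big(\operatorname{Res}(f_1,\dots,f_{k+1})=0\big)\ll \frac{\log |A|}{|A|^{k+1}} .
\]
The exponent $k+1$ is optimal, whereas the Schwartz--Zippel Lemma gives the exponent $1$. For systems with more equations we obtain the exact order of magnitude in the worst case, and there is a corresponding result for sparse systems. The proofs rest on a bound for the number of rich flats of any dimension in a complex Cartesian product.
\end{abstract}

\section{Introduction}

This paper concerns incidences between flats and Cartesian products, and their use in counting the systems of polynomial equations that have a solution. Throughout, $A\subset\C$ is a finite set with $n=|A|\ge2$. A \emph{flat} is a complex affine subspace, and for a flat $F\subset\C^b$ we write
\[
w(F):=|F\cap A^b|.
\]
A flat of dimension $j$ satisfies $w(F)\le n^j$. In the plane, the Szemer\'edi--Trotter Theorem \cite{SzT}, extended to $\C^2$ by T\'oth \cite{To} and Zahl \cite{Za}, bounds the number of incidences between a set $P$ of points and a set $L$ of lines by\footnote{We write $X\ll Y$, $Y\gg X$ or $X=O(Y)$ if $X\le CY$. The constant $C$ may depend on the dimensions, the number of points or equations, and the degrees or supports of the equations. It never depends on $A$.}
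\begin{equation}\label{ST}
I(P,L)\ll |P|^{2/3}|L|^{2/3}+|P|+|L|.
\end{equation}
In particular, for $R\ge 2$ there are $O(n^4/R^3)$ lines containing at least $R$ points of $A\times A$.

In higher dimensions some hypothesis is needed, since every flat through a rich line is itself rich. We call $F$ \emph{non-degenerate} if $w(F)\ge1$ and $w(F')\le w(F)/2$ for every flat $F'\subsetneq F$. Our counting tool is the following.

\begin{Theorem}\label{flats}
Let $b\ge2$, $0\le j\le b-1$ and $R\ge1$. The number of non-degenerate $j$-dimensional flats $F\subset\C^b$ with $w(F)\ge R$ is
\[
O\left(\frac{n^{b(j+1)}}{R^{b+1}}\right).
\]
\end{Theorem}

Estimates of this shape for homogeneous sets of real points, under other hypotheses on the flats, go back to Solymosi and Vu \cite{SV} and to \L aba and Solymosi \cite{LS}. We use their device of counting spanning tuples which lie in a common cell of a grid. Elekes and T\'oth \cite{ET} bounded the number of rich, sufficiently non-degenerate hyperplanes for arbitrary real point sets, where a second term is needed. Solymosi and Tardos \cite{STa} treated lines in complex Cartesian products by a packing argument. The formulation above imposes only a global condition on $F$, holds over $\C$ and loses no logarithm.

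\subsection{Applications to Systems of Polynomial Equations}

Fix integers $k\ge1$, $m\ge k+1$ and $d_1,\dots,d_m$. Let $f_1,\dots,f_m$ be forms of these degrees in $k+1$ variables, all of whose coefficients are independent and uniformly distributed on $A$. Define
\[
p(A):=\Pr\big(f_1,\dots,f_m \text{ have a common zero in } \mathbb P^k(\C)\big).
\]
For $m=k+1$ this is the probability that the resultant vanishes. The problem is to decide how large $p(A)$ can be in terms of $n$.

The systems with a common zero form a variety of codimension $m-k$, so the Schwartz--Zippel argument \cite{Sch} gives
\begin{equation}\label{SZ}
p(A)\ll n^{-(m-k)}.
\end{equation}
On the other hand, if $0\in A$ then all the forms vanish at $[1:0:\dots:0]$ with probability $n^{-m}$, and so
\begin{equation}\label{lower}
p(A)\ge n^{-m}.
\end{equation}
For the resultant, the exponent thus lies between $1$ and $k+1$. Theorems of Elekes--Szab\'o type \cite{ES,BB}, where they apply, improve \eqref{SZ} by a small power. When $A$ is a symmetric interval of integers, the dimension growth theorem \cite{Sa} gives the exponent $2-\epsilon$. For determinants, savings which grow with the dimension are known for arbitrary sets; see Mohammadi, Ostafe and Shparlinski \cite{MOS}. We know of no such saving for non-linear systems over arbitrary sets. Kozma and Zeitouni \cite{KZ} studied common zeros in a different regime, where $A=\{-1,1\}$ and the degree tends to infinity.

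Our main result is that \eqref{lower} gives the correct exponent.

\begin{Theorem}\label{main}
Let $k\ge1$, $m\ge k+1$ and $d_1,\dots,d_m\ge2$. If $m=2$, assume that $d_1,d_2\ge3$. Then
\[
p(A)\ll \frac{\log n}{n^{m}}.
\]
If $m\ge\max\{k+2,4\}$, then $p(A)\ll n^{-m}$.
\end{Theorem}

The statement fails for linear forms: if $A$ is a geometric progression, then two of $k+1$ linear forms are proportional with probability $\gg n^{-k}$. Two points are left open. We do not know whether the logarithm is ever needed. Also, for a pair of binary forms of which one is quadratic, we obtain only $p(A)\ll n^{-3/2}$.

Theorem \ref{main} will be deduced from a result on sparse systems. A \emph{simplex} is a set of $k+1$ affinely independent points of $\Z^k$.

\begin{Theorem}\label{sparse}
Let $k\ge1$ and $m\ge k+1$, and let $S_1,\dots,S_m\subset\Z^k$ be finite sets, each containing two disjoint simplices. Let $f_i=\sum_{\beta\in S_i}c_{i,\beta}x^\beta$, where the $c_{i,\beta}$ are independent and uniformly distributed on $A$. Then the probability that $f_1,\dots,f_m$ have a common zero in $(\C^*)^k$ is $O(n^{-m}\log n)$ if $m=k+1$, and $O(n^{-m})$ if $m\ge k+2$.
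\end{Theorem}

\subsection{Structure of this paper}

Section \ref{sec:flats} contains the proof of Theorem \ref{flats}. In Section \ref{sec:systems} we attach an energy to each possible solution set, control it by rich flats, and prove Theorems \ref{sparse} and \ref{main}. Section \ref{sec:further} extends Theorem \ref{main} to general distributions and gives a sharp count of affinely dependent tuples in $A^b$.

\section{Rich Flats}\label{sec:flats}

\subsection{A Family of Partitions}

For real $A$ one could simply cut $A$ into blocks of consecutive elements. Over $\C$ we use a variant of the box decompositions of Arya, Mount, Netanyahu, Silverman and Wu \cite{AMNSW}.

Fix a half-open square $Q_0\supset A$. A \emph{dyadic square} is one obtained from $Q_0$ by repeated quartering, so any two of them are nested or disjoint. Given a finite family of dyadic squares which includes $Q_0$, let $Q(a)$ be its smallest member containing $a\in A$. The level sets of $a\mapsto Q(a)$ form a partition of $A$. We call such a partition \emph{dyadic}, and its parts \emph{cells}. For a cell $C$, let $Q_C$ be the common value of $Q(a)$ on $C$, and let $\sigma(C)$ be the side length of $Q_C$.

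Let $s_*$ be the power of two with $n\le s_*<2n$. The numbers $1,2,4,\dots,s_*$ are called \emph{scales}.

\begin{Lemma}\label{partitions}
There are dyadic partitions $\cP_s$, one for each scale $s$, such that $\cP_{s_*}=\{A\}$, the partition $\cP_s$ refines $\cP_{2s}$, and $s/8<|C|\le s$ for all $C\in\cP_s$.
\end{Lemma}

\begin{proof}
Let $C$ be a cell of a dyadic partition, with $|C|\ge2$. A dyadic square containing more than half of $C$ contains two distinct points of $C$, so there is a minimal such square. One of its quarters $Q'$ satisfies
\[
|C|/8<|C\cap Q'|\le|C|/2.
\]
Since $Q'$ meets $C$ without containing it, $Q'\subsetneq Q_C$.

Add $Q'$ to the family. This changes $Q(a)$ only if $a\in Q'\subsetneq Q(a)$. In that case $Q(a)$ contains a point of $C$, and hence contains $Q_C$. As $a\in Q_C$, it follows that $Q(a)=Q_C$, that is, $a\in C$. The only effect is therefore to split $C$ into $C\cap Q'$ and $C\setminus Q'$, both of size greater than $|C|/8$.

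Starting from $\{A\}$, we obtain $\cP_s$ from $\cP_{2s}$ by splitting cells of size greater than $s$ until none remain.
\end{proof}

An \emph{$s$-box} is a product of $b$ cells of $\cP_s$. We write $D_s(x)$ for the $s$-box containing $x\in A^b$. Note that $|D_s(x)|\le s^b$.

\begin{Lemma}\label{crossing}
Let $s\le s'$ be scales and let $D$ be an $s'$-box. A flat of dimension at most $i$ meets $O((s'/s)^i)$ of the $s$-boxes contained in $D$.
\end{Lemma}

\begin{proof}
We may assume that the flat $F$ has dimension exactly $i\ge1$. Write $F=z_0+M\C^i$, where $M$ is a $b\times i$ matrix of rank $i$. For a set $I$ of $i$ row indices, let $M_I$ be the corresponding square submatrix.

Suppose that an $s$-box $C_1\times\dots\times C_b\subset D$ meets $F$. Choose $I$ to maximise
\[
\frac{|\det M_I|}{\prod_{h\in I}\sigma(C_h)}.
\]
On $F$, each coordinate $z_l$ with $l\notin I$ is given by a formula $z_l=c_l+\sum_{h\in I}\lambda_{lh}z_h$, whose coefficients depend only on $F$ and $I$. Cramer's rule and the choice of $I$ give
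\begin{equation}\label{cramer}
|\lambda_{lh}|\,\sigma(C_h)\le\sigma(C_l).
\end{equation}

A cell of $\cP_{s'}$ contains at most $8s'/s$ cells of $\cP_s$. Hence there are $O((s'/s)^i)$ possibilities for $I$ and $(C_h)_{h\in I}$. Fix one of them. It suffices to show that each remaining $C_l$ then has $O(1)$ possibilities.

The formula for $z_l$ shows that $C_l$ has a point in a fixed disc of radius $r=\sum_{h\in I}|\lambda_{lh}|\sigma(C_h)$, and \eqref{cramer} gives $\sigma(C_l)\ge r/i$. If $r=0$ then $C_l$ is determined. Otherwise, cover the part of the disc inside $Q_0$ by $O(1)$ dyadic squares of side at most $r/i$. Suppose that $a,a'\in A$ lie in one of these squares, and that $Q(a)$ and $Q(a')$ both have side at least $r/i$. Then each of $Q(a)$ and $Q(a')$ contains both points, so $Q(a)=Q(a')$ by minimality. Each covering square thus accounts for at most one choice of $C_l$.
\end{proof}

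\subsection{Proof of Theorem \ref{flats}}

The difficulty is that a non-degenerate flat may look degenerate inside small boxes. We therefore record the scales at which its dimension appears to drop. These play the role of the successive minima of a lattice.

\begin{proof}[Proof of Theorem \ref{flats}]
The case $j=0$ is trivial, so let $j\ge1$. Call a finite non-empty set \emph{$i$-thick} if no flat of dimension less than $i$ contains more than half of it. A single point is not $i$-thick for any $i\ge1$.

Let $F$ be a non-degenerate flat of dimension $j$. We construct sets
\[
F\cap A^b=X_j\supset X_{j-1}\supset\dots\supset X_0
\]
and scales $t_i(x)$ for $x\in X_i$. Put $t_{j+1}(x)=s_*$. For $i=j,j-1,\dots,1$ and $x\in X_i$, let $t_i(x)$ be the largest scale $t\le t_{i+1}(x)$ for which $X_i\cap D_t(x)$ is not $i$-thick. It exists because $D_1(x)=\{x\}$. We call $D_{t_i(x)}(x)$ a \emph{stopping box of level $i$}.

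By downward induction on $i$, every $y\in X_i\cap D_{t_i(x)}(x)$ has $t_{i+1}(y)=t_{i+1}(x)$, and hence $t_i(y)=t_i(x)$. The stopping boxes of level $i$ therefore partition $X_i$. In each of them, choose a flat of dimension at most $i-1$ containing more than half of the points of $X_i$ in that box, and keep only the points on this flat. The points kept form $X_{i-1}$.

The \emph{profile} of $x\in X_0$ is $\bt=(t_1(x),\dots,t_j(x))$, a non-decreasing sequence of scales. Let $w_\bt(F)$ be the number of points of $X_0$ with profile $\bt$. By construction,
\begin{equation}\label{retain}
\sum_\bt w_\bt(F)\ge2^{-j}w(F).
\end{equation}
Define
\[
P(\bt):=\frac{n^j}{t_1\cdots t_j},\qquad \Lambda(\bt):=\frac{t_j}{t_1}.
\]

We first bound $w_\bt(F)$ for a single flat. By Lemma \ref{crossing}, $F$ meets $O((n/t_j)^j)$ boxes of scale $t_j$. Inside a stopping box of level $i+1$ and scale $t_{i+1}$, the set $X_i$ lies on a flat of dimension at most $i$, and so it meets $O((t_{i+1}/t_i)^i)$ boxes of scale $t_i$. A stopping box of level $1$ contains one point of $X_0$. Multiplying these bounds gives
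\begin{equation}\label{single}
w_\bt(F)\ll\Big(\frac n{t_j}\Big)^j\prod_{i=1}^{j-1}\Big(\frac{t_{i+1}}{t_i}\Big)^i=P(\bt).
\end{equation}

Next we bound $w_\bt(F)$ on average over $F$. Let $x\in X_0$ have profile $\bt$. Since $F$ is non-degenerate, $t_j<s_*$, and so $F\cap D_{2t_j}(x)$ is $j$-thick. Moreover, $F\cap D_{2t_i}(x)$ spans a flat of dimension at least $i$ for every $i<j$. Indeed, if $t_i<t_{i+1}$ then it contains the $i$-thick set $X_i\cap D_{2t_i}(x)$, and if $t_i=t_{i+1}$ then the assertion follows from the one for $i+1$.

Consider the tuples
\begin{equation}\label{tuples}
(x,x_1,\dots,x_j),\qquad x\in A^b,\quad x_i\in D_{2t_i}(x).
\end{equation}
Their total number is at most $n^b\prod_i(2t_i)^b\ll n^{b(j+1)}P(\bt)^{-b}$. Given $x\in X_0$ with profile $\bt$, we can choose $x_1,\dots,x_{j-1}\in F$ in turn so that $x,x_1,\dots,x_{j-1}$ are affinely independent. At least half of the points $x_j\in F\cap D_{2t_j}(x)$ then complete a tuple spanning $F$. The points $x$ lie in $O((n/t_j)^j)$ boxes of scale $2t_j$. By the Cauchy--Schwarz inequality, the number of tuples \eqref{tuples} spanning $F$ is therefore at least
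\[
\frac12\sum_{\substack{x\in X_0\\ x\text{ has profile }\bt}}|F\cap D_{2t_j}(x)|\gg w_\bt(F)^2\Big(\frac{t_j}{n}\Big)^j .
\]
A tuple spans only one flat, and $(n/t_j)^j\le P(\bt)/\Lambda(\bt)$. Summing over all non-degenerate $j$-dimensional flats proves the case $q=2$ of
\begin{equation}\label{moments}
\sum_F w_\bt(F)^q\ll_q \frac{n^{b(j+1)}P(\bt)^{q-b-1}}{\Lambda(\bt)}\qquad(q\ge2).
\end{equation}
The general case follows from this and \eqref{single}.

It remains to sum over the profiles. The values of $P(\bt)$ and of $\Lambda(\bt)$ lie in geometric progressions of ratio $2$. At most $(1+\log_2\Lambda)^j$ profiles have given values $P$ and $\Lambda$, because a profile is determined by $P$ and the ratios $t_i/t_1$. Apply Minkowski's inequality and \eqref{moments}, with $q=2$ for large $P(\bt)$ and with $q=b+2$ for small $P(\bt)$. Since $b\ge2$, all the resulting series converge, and we obtain
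\[
\sum_F\Big(\sum_{P(\bt)\ge R}w_\bt(F)\Big)^2\ll n^{b(j+1)}R^{1-b},
\qquad
\sum_F\Big(\sum_{P(\bt)<R}w_\bt(F)\Big)^{b+2}\ll n^{b(j+1)}R.
\]
If $w(F)\ge R$, then by \eqref{retain} one of the two inner sums is at least $2^{-j-1}R$. Each alternative holds for $O(n^{b(j+1)}R^{-b-1})$ flats.
\end{proof}

\section{Systems with a Common Zero}\label{sec:systems}

Theorem \ref{flats} will be applied through the following observation.

\begin{Lemma}\label{subflat}
Every flat $H$ of dimension at most $r$ with $w(H)\ge1$ contains a non-degenerate flat $F$ with $w(F)\ge2^{-r}w(H)$.
\end{Lemma}

\begin{proof}
As long as the current flat is degenerate, pass to a proper subflat containing more than half of its points of $A^b$. This can happen at most $r$ times.
\end{proof}

\subsection{Proof of Theorem \ref{sparse}}

We sort the possible solution sets according to how likely one equation is to vanish on them, as Kahn, Koml\'os and Szemer\'edi \cite{KKS} did for the kernels of random matrices. We also expose equations one at a time and count components by B\'ezout's Theorem, as in the work of Poonen \cite{Po}.

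\begin{proof}[Proof of Theorem \ref{sparse}]
Put $b=k+1$ and $\T=(\C^*)^k$, and let $Y\subset\T$ be the set of common zeros. Fix disjoint simplices $B_i,B_i'\subset S_i$. Below, $B$ always denotes one of these $2m$ simplices. For $B=\{\beta_0,\dots,\beta_k\}$ and $u\in\C^b$, write
\[
g_{B,u}(x):=u_0x^{\beta_0}+\dots+u_kx^{\beta_k}.
\]

Let $Z\subset\T$ be a non-empty irreducible closed subvariety. The fibres of the linear map $u\mapsto g_{B,u}|_Z$ are parallel flats $\Phi\subset\C^b$. They have dimension at most $k$, since a monomial does not vanish on $\T$. Define the energies
\[
e_B(Z):=\frac1{n^b}\sum_\Phi w(\Phi)^2,\qquad e(Z):=\max_B e_B(Z).
\]
These lie between $1$ and $n^k$. If $u$ is uniform on $A^b$, then the distribution of $g_{B,u}|_Z$ has squared $\ell^2$ norm $e_B(Z)/n^b$. Conditioning on the coefficients of $f_i$ outside $B_i\cup B_i'$ and applying the Cauchy--Schwarz inequality, we get
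\begin{equation}\label{vanish}
\Pr(f_i|_Z=0)\le\frac{e_{B_i}(Z)^{1/2}e_{B_i'}(Z)^{1/2}}{n^b}\le\frac{e(Z)}{n^b}.
\end{equation}

For a flat $F\subset\C^b$ of dimension $j\le k$, define
\[
V(B,F):=\{x\in\T: g_{B,u}(x)=g_{B,u'}(x)\text{ for all }u,u'\in F\}.
\]
This is the preimage of a projective subspace of dimension $k-j$ under the map $x\mapsto[x^{\beta_0}:\dots:x^{\beta_k}]$. The map has finite fibres because $B$ is a simplex, so $\dim V(B,F)\le k-j$. Also, $V(B,F)$ is defined by $j$ equations supported on $B$, and so it has $O(1)$ components, each of degree $O(1)$.

For $1\le E\le n^k$, let $\cE(B,F,E)$ be the event that $Y$ has an irreducible component $Z$ with $Z\subset V(B,F)$ and $e(Z)<2E$. We claim that
\begin{equation}\label{event}
\Pr\big(\cE(B,F,E)\big)\ll\Big(\frac E{n^b}\Big)^{m-k+j}.
\end{equation}
Suppose that $Z$ is such a component, and let $V_0$ be a component of $V(B,F)$ containing $Z$. Assume that an irreducible $V_h\supsetneq Z$ has been defined. As $Z$ is a component of $Y$, some $f_i$ does not vanish identically on $V_h$. Let $V_{h+1}$ be a component of $V_h\cap\{f_i=0\}$ containing $Z$. The dimension drops at each step and no index is used twice. We therefore reach $Z$ after using $r\le k-j$ of the polynomials.

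There are $O(1)$ possible sequences of indices. Fix one, and condition on the $r$ polynomials in it. By B\'ezout's Theorem, these successive intersections produce $O(1)$ candidates for $Z$. The other $m-r\ge m-k+j$ polynomials are independent of the candidates and of each other. By \eqref{vanish}, each of them vanishes on a given candidate with $e(Z)<2E$ with probability at most $2E/n^b\le 1$. This proves \eqref{event}.

We now show that if $Y$ is non-empty then many of these events occur. Take a component $Z$ of $Y$. Choose $B$ with $e_B(Z)=e(Z)$, and let $E$ be the power of two with $E\le e(Z)<2E$. The fibres with $w(\Phi)<E/2$ contribute at most $En^b/2$ to $\sum_\Phi w(\Phi)^2$, so the other fibres contribute at least $En^b/2$. By Lemma \ref{subflat}, each of the latter contains a non-degenerate flat $F$ with
\[
w(F)\ge2^{-k}w(\Phi)\ge2^{-b}E.
\]
Different fibres give different flats. Moreover $Z\subset V(B,F)$, since $F$ lies in a single fibre, and so $\cE(B,F,E)$ occurs. Hence
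\[
\mathbf 1_{Y\ne\emptyset}\ll\sum_B\sum_E\sum_{j=0}^k\ \sum_{\substack{\dim F=j\\ w(F)\ge2^{-b}E}}\frac{w(F)^2}{En^b}\,\mathbf 1_{\cE(B,F,E)},
\]
where $E$ runs over the powers of two in $[1,n^k]$ and $F$ runs over non-degenerate flats.

The innermost sum is empty unless $E\le2^bn^j$. Theorem \ref{flats} and a dyadic decomposition give
\[
\sum_{\substack{\dim F=j\\ w(F)\ge2^{-b}E}}w(F)^2\ll n^{b(j+1)}E^{1-b}.
\]
Write $q_j=m-k+j$. Taking expectations and using \eqref{event}, we arrive at
\begin{equation}\label{final}
\Pr(Y\ne\emptyset)\ll\sum_{j=0}^k n^{-b(m-k)}\sum_{E\le2^bn^j}E^{\,q_j-b}.
\end{equation}

Two positive integers with sum $m+1$ have product at least $m$, with equality only if one of them is $1$. If $q_j>b$, the $j$th term of \eqref{final} is $O(n^{-(b-j)q_j})$. This is $O(n^{-m})$, because $(b-j)+q_j=m+1$. If $q_j\le b$, the term is $O(n^{-b(m-k)}\log n)$, and again $b+(m-k)=m+1$. This is $O(n^{-m}\log n)$ when $m=k+1$. When $m\ge k+2$, both $b$ and $m-k$ are at least $2$, so $b(m-k)\ge m+1$ and the logarithm is absorbed.
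\end{proof}

\subsection{Proof of Theorem \ref{main}}

A binary quadratic has only three monomials, so its support does not contain two disjoint simplices. The next lemma covers this case.

\begin{Lemma}\label{binary}
Let $m\ge2$ and $d_1,\dots,d_m\ge2$. Let $f_i=\sum_{l=0}^{d_i}c_{i,l}x^l$, with independent coefficients uniformly distributed on $A$. The probability that the $f_i$ have a common root in $\C^*$ is $O(n^{-3/2})$ if $m=2$, is $O(n^{-3}\log n)$ if $m=3$, and is $O(n^{-m})$ if $m\ge4$.
\end{Lemma}

\begin{proof}
We may assume that $n$ is large. For $x\in\C^*$ put
\[
\rho(x):=n^{-3}\max_{y\in\C}|\{u\in A^3:u_0+u_1x+u_2x^2=y\}|,
\]
and let $y_x$ attain the maximum. Then $\Pr(f_i(x)=0)\le\rho(x)\le1/n$.

Let $\rho\ge n^{-3/2}$, and let $X$ be a finite non-empty set of points with $\rho(x)\ge\rho$. In the $(u_0,u_1)$-plane, the $n|X|$ lines
\[
u_0+u_1x=y_x-u_2x^2\qquad(x\in X,\ u_2\in A)
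\]
are distinct, and they have at least $\rho n^3|X|$ incidences with $A\times A$. By \eqref{ST},
\[
\rho n^3|X|\ll n^2|X|^{2/3}+n|X|.
\]
The last term can be absorbed, which leaves $|X|\ll(\rho n)^{-3}$. The probability of a common root with $\rho(x)\ge n^{-3/2}$ is therefore
\[
\ll n^{-3}\sum_\rho\rho^{m-3},
\]
where $\rho$ runs dyadically from $n^{-3/2}$ to $n^{-1}$. This has the required size in all three cases.

Now consider common roots with $\rho(x)<n^{-3/2}$. All the $f_i$ vanish identically with probability at most $n^{-3m}$. Otherwise $x$ is one of the at most $d_i$ roots of some non-zero $f_i$, and the other $m-1$ polynomials vanish there. This has probability $O(n^{-3(m-1)/2})$, which is also acceptable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There are $O(1)$ possibilities for the set of non-zero coordinates of a common zero. Fix one, and relabel these coordinates as $x_1,\dots,x_\ell$, where $1\le\ell\le k+1$. If $\ell=1$, then one coefficient of each form must vanish, which has probability at most $n^{-m}$.

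Let $\ell\ge2$. Set the other variables equal to zero and put $x_\ell=1$. We obtain $m$ random polynomials with a common zero in $(\C^*)^{\ell-1}$. A set of $\ell$ monomials of degree $d$ in $x_1,\dots,x_\ell$ gives a simplex in $\Z^{\ell-1}$ exactly when its exponent vectors in $\Z^\ell$ are linearly independent. One such set is $\{x_1^d,\dots,x_\ell^d\}$. If $d\ge3$, a second one, disjoint from the first, is
\[
\{x_1^{d-1}x_2,\ x_2^{d-1}x_3,\ \dots,\ x_\ell^{d-1}x_1\},
\]
since its exponent matrix is strictly diagonally dominant. If $d=2$ and $\ell\ge3$, we use instead
\[
\{x_2x_3\}\cup\{x_1x_h:2\le h\le\ell\}.
\]

Thus Theorem \ref{sparse} applies, with $\ell-1$ in place of $k$, unless $\ell=2$ and some $d_i=2$. It gives $O(n^{-m})$, with an extra factor $\log n$ only if $m=\ell$, which forces $m=k+1$. In the remaining case our hypotheses give $m\ge3$. Lemma \ref{binary} then gives $O(n^{-m})$, with an extra factor $\log n$ only if $m=3$.
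\end{proof}

The same argument, using the case $m=2$ of Lemma \ref{binary}, gives the bound $p(A)\ll n^{-3/2}$ stated in the introduction for the excluded pairs of binary forms.

\section{Further Results}\label{sec:further}

\subsection{General Distributions}

The coefficients in Theorem \ref{main} need not be uniform or identically distributed.

\begin{Corollary}
The bounds of Theorem \ref{main} hold whenever the coefficients are independent complex random variables, none of which takes any value with probability greater than $1/n$, where $n\ge2$ is an integer.
\end{Corollary}

\begin{proof}
Identify $\C$ with $[0,1]$ by a Borel isomorphism, and let $\psi$ be the quantile function of one coefficient. This coefficient has the distribution of $\psi((U+J)/n)$, where $U$ and $J$ are independent and uniform on $(0,1)$ and $\{0,\dots,n-1\}$ respectively. The function $\psi$ is monotone and is not constant on any interval longer than $1/n$. So for almost every $U$, the $n$ values obtained by varying $J$ are distinct.

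After conditioning on all the variables $U$, each of the $N$ coefficients is uniform on its own set of size $n$. Let $A'$ be the union of these sets, so that $n\le|A'|\le Nn$. The conditional probability of a common zero is at most $p(A')|A'|^N/n^N\ll p(A')$, and Theorem \ref{main} applies to $A'$.
\end{proof}

\subsection{Affinely Dependent Tuples}

Elekes and Ruzsa \cite{ER} showed that a real grid $A\times A$ contains $O(n^4\log n)$ collinear triples. Theorem \ref{flats} gives the analogue for any number of points in any dimension.

\begin{Theorem}\label{coplanar}
Let $1\le r<\min\{a,b\}$. The number of $(a+1)$-tuples of points of $A^b$ which lie on a flat of dimension $r$ is
\[
\ll\begin{cases} n^{b+r\max\{a,b\}}&\text{if }a\ne b,\\ n^{b+rb}\log n&\text{if }a=b.\end{cases}
\]
\end{Theorem}

These bounds are optimal. For $a>b$ they are attained by tuples on axis-parallel flats, and for $a<b$ by tuples with at most $r+1$ distinct points. For $a=b$ and $A=\{1,\dots,n\}$, the logarithm is necessary by Katznelson's count of integer matrices of given rank \cite{Ka}.

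\begin{proof}
Suppose that the tuple spans a flat $H$ of dimension $h\le r$. By Lemma \ref{subflat}, $H$ contains a non-degenerate flat $F$, of some dimension $j\le h$, with $w(H)\le2^rw(F)$. Then $H$ is spanned by $F$ and $h-j$ points of the tuple. Once $F$ and these points are chosen, each remaining point has $O(w(F))$ possibilities. By Theorem \ref{flats}, the number of tuples with given $h$ and $j$ is
\[
\ll n^{b(h-j)}\sum_{R\le n^j}\frac{n^{b(j+1)}}{R^{b+1}}\,R^{a+1-(h-j)}\le n^{b(r+1)}\sum_{R\le n^r}R^{a-b},
\]
where $R\ge 1$ runs over powers of two. Evaluating the last sum gives the result.
\end{proof}

\end{document}
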